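# Exact Criteria for Dynamical Instability of Neutral and Charged Gaseous Cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse radial oscillations of a perfect fluid cylinder in full general relativity, including the gravitational waves that they emit. By writing the pulsation energy as a sum of squares, we obtain criteria valid at any field strength. A neutral cylinder is stable if its adiabatic index satisfies $\Gamma\ge1+p/\rho$. It is unstable if $\Gamma\le(4-2m)/(4-3m)$, where $m$ is the Levi-Civita parameter of its exterior. Both bounds are sharp. When the first holds for the equation of state, the equilibrium also minimizes the C-energy against radial perturbations of arbitrary amplitude. We give explicit stability and instability criteria for charged cylinders, enclosed by a reflecting wall when the net charge is non-zero. In the post-Newtonian limit the critical index is $1+(G\mu^2-Q^2)/(2\mu c^2)$, where $\mu$ and $Q$ are the mass and charge per unit length, independently of the density and charge profiles.

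## 1 Introduction

Whether a self-gravitating body resists collapse depends on the response of its pressure to compression, which is measured by the adiabatic index $\Gamma$. Chandrasekhar (1964) showed that general relativity (GR) raises the critical index of a sphere above $4/3$. A cylinder is harder to treat because its radial motion produces gravitational waves. The fluid and the radiation field must therefore be perturbed together.

In Newtonian theory the critical index of a cylinder is $1$ (Chandrasekhar & Fermi 1953; Breysse, Kamionkowski & Benson 2014). Thorne (1965) introduced the C-energy for cylindrical systems in GR and showed that static vacuum and electromagnetic configurations minimize it. Scheel, Shapiro & Teukolsky (1993) solved the structure equations of relativistic cylindrical polytropes numerically and concluded that all of them are radially stable. Bičák et al. (2004) proved the existence of static fluid cylinders for general equations of state. The stability of thin shells coupled to gravitational waves has been discussed by Apostolatos & Thorne (1992), Kurita & Nakao (2012) and Gleiser & Ramirez (2012).

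Sharif & Azam (2012) examined the effect of charge on cylindrical collapse in the Newtonian and post-Newtonian (pN) regimes. Sharif & Mumtaz (2017a,b) applied Chandrasekhar's variational method to cylinders. For a charged homogeneous model of radius $R$, the first of these papers gives instability when
$$\Gamma+\tfrac34\left(\tfrac32+27Q^2\right)<\tfrac{57}{42}R_*/R,$$
where $R_*$ is a limiting radius. This yields the Newtonian threshold $-9/8$ for a neutral cylinder instead of $1$. It also rests on a metric with $g_{zz}=1$, which we show to be incompatible with the field equations of ordinary matter.

Here we replace that criterion by bounds which hold for arbitrary equilibrium profiles and field strengths. They include an analytic proof of the conclusion of Scheel et al. and extend it to general equations of state and to finite amplitudes. The paper is arranged as follows. Section **2** gives the field equations and the equilibria. Section **3** derives the equations of radial oscillation. In section **4** we set up the variational principle and obtain the criteria. The last section collects the results and their limitations.

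## 2 Field Equations and Equilibrium Configuration

We set $G=c=1$ and take the line element
$$ds^2=e^{-2\psi}\left(-e^{2\nu}dt^2+e^{2\gamma}dr^2+r^2d\theta^2\right)+e^{2\psi}dz^2, \tag{1}$$
where $\nu,\gamma,\psi$ depend on $t$ and $r$. At the axis these functions are smooth in $r^2$ and $\gamma=0$. We assume that the areal coordinate $r$ increases outwards. A dot denotes $\partial/\partial t$ and **a prime denotes $\partial/\partial x$, where $x=\ln r$**. We write
$$M=e^{\nu-\gamma},\qquad \chi=\gamma-\psi .$$

The fluid has energy density $\rho$, pressure $p$, baryon density $n$, charge density $\rho_e$, radial velocity $v$ and Lorentz factor $W$. Let $Q$ be the charge per unit $z$ within radius $r$. By the Maxwell equations, $Q'=2\pi r^2e^{\chi}\rho_eW$, the electric field is $2Q/r$, and $Q$ is constant along the flow. We introduce
$$D=8\pi r^2e^{2\chi}\rho,\quad P=8\pi r^2e^{2\chi}p,\quad E=4e^{2\chi}Q^2,\quad S=D-P+2E. \tag{2}$$
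The Einstein equations are
$$\gamma'=\psi'^2+\frac{r^2\dot\psi^2}{M^2}+D+E+(D+P)W^2v^2, \tag{3}$$
$$M'=-MS, \tag{4}$$
$$\dot\gamma=2\psi'\dot\psi-\frac Mr(D+P)W^2v, \tag{5}$$
$$(M\psi')'-r^2\frac{\partial}{\partial t}\left(\frac{\dot\psi}{M}\right)=-\frac12MS. \tag{6}$$
The remaining component follows from these and the equations of motion by the Bianchi identity.

If $g_{zz}=1$, then $\psi=0$ and Eq. (6) forces $p=\rho+Q^2/\pi r^2$. Hence $\psi$ cannot be discarded when $p<\rho$.

Dropping terms quadratic in $v$ and time derivatives, the Euler equation is
$$(\rho+p)\left[\frac{r\dot v}{M}+(\nu-\psi)'\right]+p'=\frac{QQ'}{\pi r^2}. \tag{7}$$
We define
$$\kappa=-\psi',\qquad K=\kappa+\kappa^2,\qquad L=K+E-P. \tag{8}$$
To the same order, Eqs. (3) and (4) give $\chi'=K+D+E$ and $(\nu-\psi)'=K+P-E$. Multiplying Eq. (7) by $8\pi r^2e^{2\chi}$, we obtain
$$(D+P)\frac{r\dot v}{M}+SL+(P-E)'-2P=0. \tag{9}$$

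We consider static cylinders occupying $r\le R$ with $p(R)=0$. For $r<R$ the matter variables are smooth and bounded, $0<p<\rho$, and $\rho_e/\rho$ is bounded. No relation between $p$ and $\rho$ is imposed, so any stratification is allowed. A subscript $R$ denotes a surface value, and $w=p/\rho$.

Normalize $t$ so that $M=1$ on the axis, and put $B=M(\kappa^2+P-E)$. Equations (4), (6) and (9) then give
$$M=\frac1{1+2\kappa},\qquad \kappa'=\frac S{2M},\qquad ML=\kappa-B,\qquad B'=2MP. \tag{10}$$
Thus $\kappa$ and $B$ vanish on the axis and increase through the fluid. We also have
$$E'=2E\chi'+X,\qquad X=16\pi r^2e^{3\chi}Q\rho_e. \tag{11}$$

If $Q_R=0$, then $\kappa$ is constant for $r>R$. The exterior is the Levi-Civita spacetime
$$ds^2=-\varrho^{2m}dt^2+\varrho^{2m(m-1)}(d\varrho^2+dz^2)+{\rm const}\cdot\varrho^{2(1-m)}d\theta^2,$$
with
$$m=\frac{\kappa_R}{1+\kappa_R}\in(0,1). \tag{12}$$
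In weak fields $m\simeq2\mu$.

If $Q_R\ne0$, then $E'\ge2E^2$ outside the fluid, so the solution cannot be continued to $r=\infty$ and an outer boundary condition is needed. In this case we place a reflecting wall at an arbitrary radius $r_w>R$ in the regular region.

## 3 Equations Governing Radial Oscillations

Let each fluid shell be displaced from $x$ to $x+f(t,x)$, so that $v=r\dot f/M$. The symbol $\Delta$ denotes a Lagrangian change, and $\Delta(a')=(\Delta a)'-a'f'$ for any quantity $a$. Other coefficients now refer to the equilibrium. We put
$$h=\Delta\psi,\quad H=h+\kappa f,\quad \eta=\Delta\chi,\quad j=-\Delta\kappa=h'+\kappa f'=H'-\frac{Sf}{2M}. \tag{13}$$
Here $H$ is the Eulerian change of $\psi$, which is the amplitude of the gravitational wave. Outside the fluid $f$ is only a relabelling. We extend it continuously so that it vanishes near the wall, or at large $r$.

### Conservation of Baryon Number and Charge

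Each shell keeps its charge, its entropy and its baryon number $2\pi nWr^2e^\chi dx$. Hence
$$\Theta\equiv-\frac{\Delta n}{n}=2f+f'+\eta,\qquad \Delta\rho=-(\rho+p)\Theta,\qquad \Delta p=-\Gamma p\Theta. \tag{14}$$
The adiabatic index $\Gamma$ may depend on $r$. We assume that it has a positive lower bound and that $\Gamma p$ is bounded. It follows that
$$\Delta D+Df'=D\eta-P\Theta,\qquad \Delta P+Pf'=P\eta-(\Gamma-1)P\Theta,\qquad \Delta E=2E\eta. \tag{15}$$

Since $\Delta\gamma=\eta+h$, the linearized form of Eq. (3) is $(\eta+h)'=F_1$, where
$$F_1=-2\kappa h'-\kappa^2f'+D\eta-P\Theta+E(2\eta+f'). \tag{16}$$
By Eqs. (4) and (10), any three functions $f,h,\eta$ satisfy
$$M\left[(\eta+h)'-F_1\right]=(M\eta+h+Bf)'. \tag{17}$$
The quantity $M\eta+h+Bf$ equals $\Delta\gamma=0$ on the axis. The constraint therefore integrates to
$$\eta=-\frac{h+Bf}{M}=Lf-\frac HM,\qquad (M\eta)'=-j+MLf'-2MPf. \tag{18}$$
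The Eulerian change of $\gamma$ is then $-2\kappa H-(D+P)f$, so Eq. (5) holds. Equation (4) determines the change of $M$. Only Eqs. (6) and (9) remain.

## 4 Pulsation Equations and Variational Principle

We define
$$\begin{aligned}
\mathcal A&=\Delta S+Sf'=(D-P)\eta+(\Gamma-2)P\Theta+2E(2\eta+f'),\\
\mathcal B&=-\Delta P-Pf'=(\Gamma-1)P\Theta-P\eta,\\
\mathcal C&=\Delta(E-P)=\mathcal B+Pf'+2E\eta .
\end{aligned} \tag{19}$$
After division by $M$, the static part of Eq. (6) is $-\kappa'+S(\kappa+\frac12)$. We take the Lagrangian change of this equation and of Eq. (9), adding to each $f'$ times its equilibrium form. With $\Delta L=\mathcal C-j/M$, the result is
$$\frac{r^2}{M}\ddot H=(Mj)'+\frac12\mathcal A, \tag{20}$$
$$\frac{r^2}{M}(D+P)\ddot f=(M\mathcal C)'-2M\mathcal B+Sj-ML\mathcal A. \tag{21}$$

The perturbation is regular on the axis. At the surface $\Delta p=0$, and $h$ and $j$ are continuous. At a wall we impose $H'=0$, which keeps $\kappa$ fixed there. Without a wall, $H$ decays at infinity.

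These are the Euler–Lagrange equations and natural boundary conditions of $T-V$, where
$$T=\|(\dot f,\dot H)\|^2,\qquad \|(f,H)\|^2=\int\frac{r^2}{M}\left[H^2+\tfrac12(D+P)f^2\right]dx,\qquad V=\int MF\,dx, \tag{22}$$
and
$$F=j^2+\Phi+2E\eta(\eta+f'),\qquad \Phi=\tfrac12Pf'^2+\tfrac12D\eta^2-P\eta\Theta+\tfrac12(\Gamma-1)P\Theta^2. \tag{23}$$
Indeed, the partial derivatives of $F$ with respect to $j,\eta,f,f'$ are $2j,\mathcal A,2\mathcal B,\mathcal C$. Varying $f$ and $H$ with the help of Eqs. (13) and (18) gives Eqs. (20) and (21). In particular, $T+V$ is conserved.

We need a second form of $V$. Add to $MF$ the derivative of $MEf(Lf-2\eta)$, which vanishes at both ends. Equations (10), (11) and (18) give
$$V=\int M\left\{J^2+\Phi+2E(\eta-\chi'f)^2+Xf(Lf-2\eta)+E\mathcal Rf^2\right\}dx, \tag{24}$$
where
$$J=j+\frac{Ef}M=H'-\frac{(D-P)f}{2M},\qquad \mathcal R=\frac{D-P}{2M^2}+2P-2\chi'(D+P).$$
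Outside the fluid the integrand is $MH'^2+2EH^2/M$, so the extension of $f$ is immaterial.

To see that $V$ is bounded below, write
$$\Phi=\tfrac12\Gamma P\Theta^2-2P\eta\Theta+\tfrac12(D+P)\eta^2-Pr^{-2}(r^2f^2)'$$
and integrate the last term by parts. We have $(MP/r^2)'=O(D)$ by Eq. (7), and also $X=O(r^2D)$, $L=O(r^2)$ and $E=O(r^4)$. Thus $V$ differs from $\int M(J^2+\frac12\Gamma P\Theta^2)dx$ by at most $\frac14\int\Gamma MP\Theta^2dx+{\rm const}\cdot\|(f,H)\|^2$.

Consequently $V$ is semibounded and closable, and it defines a self-adjoint operator for $\omega^2$, the squared frequency (Kato 1966, chapter VI). The spectral theorem gives the usual energy principle (compare Bernstein et al. 1958; Prabhu, Schiffrin & Wald 2016):

- If $V\ge0$ for all $(f,H)$, then $T$ stays bounded and no perturbation grows exponentially. We call the cylinder *stable*.
- If $V<0$ for some $(f,H)$, exponentially growing solutions exist. We call the cylinder *unstable*.

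Since $V$ increases with $\Gamma$, each equilibrium has a critical value $\Gamma_c$ such that a constant index gives stability exactly when $\Gamma\ge\Gamma_c$. The alternative wall condition $H=0$ only restricts the trial functions, so our sufficient conditions for stability apply to it as well.

The criteria follow from two identities. For the first, let $A(x)$ be any continuous, piecewise smooth function vanishing on the axis. Expanding $(AM\eta^2)'$ by Eq. (18) and inserting $2f=\Theta-\eta-f'$, we find
$$\begin{aligned}
F={}&\frac{(AM\eta^2)'}{M}+\left(j+\frac{A\eta}{M}\right)^2+\tfrac12Pf'^2+2\left[E-A(K+E)\right]\eta f'\\
&+\tfrac12(\Gamma-1)P\Theta^2-(1-2A)P\eta\Theta+C_A\eta^2,
\end{aligned} \tag{25}$$
with
$$C_A=\tfrac12D+2E-A'-A(D+P+2E)-\frac{A^2}{M^2}. \tag{26}$$

For the second, take a constant $\eta_0$ and the trial function
$$f=1,\quad h=-\eta_0\quad(r\le R),\qquad H=\kappa_R-\eta_0\quad(r\ge R). \tag{27}$$
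Without a wall, we let $H$ fall linearly to zero over an interval of $x$ of length $\ell$. This costs $O(1/\ell)$, which can be made arbitrarily small. In the fluid,
$$j=0,\qquad \eta=\frac{\eta_0-B}{M},\qquad \left(\tfrac12M\eta^2\right)'=M\left(\tfrac12S\eta^2-2P\eta\right).$$
The exterior contributes $M_RE_R(L_R-2\eta_R)+\int2EH^2M^{-1}dx$, and there $\kappa'=E/M$. Hence
$$\begin{aligned}
V={}&\tfrac12(M_R\eta_R^2-\eta_0^2)+M_RE_R(L_R-2\eta_R)+2(\kappa_w-\kappa_R)(\kappa_R-\eta_0)^2\\
&+\int_{r<R}M\left\{E\eta^2+\tfrac12P\left[(\Gamma-1)(2+\eta)^2-\eta^2\right]\right\}dx,
\end{aligned} \tag{28}$$
where $\kappa_w=\kappa(r_w)$, or $\kappa_w=\kappa_R$ if there is no wall.

### The Neutral Cylinder

Let $Q\equiv0$. Then $F=H'^2$ outside the fluid, while inside
$$F=j^2+\tfrac12Pf'^2+\tfrac12D(\eta-w\Theta)^2+\tfrac12(\Gamma-1-w)P\Theta^2. \tag{29}$$
The cylinder is therefore stable whenever $\Gamma\ge1+w$. This argument does not use $p<\rho$.

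To obtain instability, choose $\eta_0=\kappa_R/2$ in Eq. (28). Since $B_R=M_R\kappa_R^2=2\int MP\,dx$, we have $\eta_R=\eta_0$, and the first term equals $-\eta_0\int MP\,dx$. Thus
$$V=\frac12\int MP\left[(\Gamma-1)(2+\eta)^2-\eta^2-2\eta_0\right]dx .$$
For $\Gamma-1=\eta_0/(2+\eta_0)=m/(4-3m)$, the bracket is a negative multiple of a square:
$$V=-\frac1{2+\eta_0}\int MP(\eta-\eta_0)^2dx. \tag{30}$$
If $\eta$ were constant, the relation $(M\eta)'=-2MP$ would make $w$ constant. This is impossible, because Eq. (7) would then give $p\propto e^{-(1+1/w)(\nu-\psi)}$, which cannot vanish at $r=R$. Hence $V<0$.

This threshold has a simple meaning. From $\int M(D-P)dx=1-M_R$ and $\int MP\,dx=B_R/2$ we get
$$\bar w\equiv\frac{\int p\sqrt{-g}\,dr}{\int\rho\sqrt{-g}\,dr}=\frac{\kappa_R}{4+\kappa_R}=\frac{m}{4-3m}. \tag{31}$$

We next derive a condition for stability that involves only $m$. Define $k(x)\ge0$ by $k^2/(1+2k)=B$, and let
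$$M_k=\frac1{1+2k},\quad K_k=k+k^2,\quad d=k-\kappa,\quad y=\kappa+kM_k,\quad \delta=\frac{MM_kd}{y}.$$
Direct substitution gives
$$P=yd,\qquad 2MK=(1-\delta)y,\qquad 2My=1-MM_k,\qquad k'=\frac{MP}{K_kM_k^2}.$$
In particular $d\ge0$, with $d=0$ on the axis and for $r\ge R$. Also $k\le\kappa_R$.

Take $A=-Md$ in Eq. (25), so that $1-2A=M/M_k$. Then
$$A'=\tfrac12(1-2A)(D-P)-(1-2A)^2P/K_k .$$
The density cancels from Eq. (26), and we obtain
$$-2AK=(1-\delta)P,\qquad C_A=\left(\tfrac12-\delta\right)P+\frac{(1-2A)^2P}{K_k}.$$
Put $\hat\eta=(1-2A)\eta$. Apart from the total derivative, whose integral is zero, Eq. (25) becomes
$$(j-d\eta)^2+\tfrac12P\left[f'+(1-\delta)\eta\right]^2+\tfrac12P\left[(\Gamma-1)\Theta^2-2\hat\eta\Theta+\frac{2\hat\eta^2}{K_k}-\delta^2\eta^2\right].$$
Since $d\le k$ and $y\ge kM_k$, we have $0\le\delta/(1-2A)=M_k^2d/y\le M_k$. Using $M_k^{-2}=1+4K_k$, we see that the last bracket is non-negative if
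$$\Gamma-1\ge\frac{K_k(1+4K_k)}{2+7K_k}.$$
The right side increases with $K_k$, and $K_k\le K_R=m/(1-m)^2$. We have proved the following.

**Criterion I.** *A neutral cylinder with Levi-Civita parameter $m$ is*

1. *stable if $\Gamma\ge1+p/\rho$ throughout the fluid;*
2. *unstable if $\Gamma\le(4-2m)/(4-3m)$ throughout the fluid;*
3. *stable if $\Gamma\ge1+U(m)$ throughout the fluid, where*
$$U(m)=\frac{m(1+m)^2}{(1-m)^2(2+3m+2m^2)}.$$

*In particular,*
$$\frac{m}{4-3m}<\Gamma_c-1\le\min\left\{\sup\frac p\rho,\ U(m)\right\}. \tag{32}$$

For a polytrope with $p\propto n^\Gamma$ and $\rho=m_bn+p/(\Gamma-1)$, where $m_b$ is the baryon mass, we have $p/\rho<\Gamma-1$. Every such cylinder with $\Gamma>1$ is therefore stable, whatever its central density. More generally, the condition in part 1 says that $p/\rho$ does not decrease under adiabatic compression.

Parts 1 and 2 are sharp at every field strength. To see this, fix $w_0\in(0,1)$ and the central pressure, and take $\rho=\rho_s+p/w_0$. For $\rho_s>0$ the cylinder has finite radius, by the theorem of Bičák et al. (2004, section 3) that a regular barotropic cylinder with positive density at zero pressure is finite.

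For $\rho_s=0$, Eqs. (4) and (10) give $B=\kappa_\infty M\kappa$ with $\kappa_\infty=4w_0/(1-w_0)$. Hence
$$\kappa'=2\kappa(1+2\kappa)(1-\kappa/\kappa_\infty),$$
and $\kappa\to\kappa_\infty$ as $r\to\infty$.

As $\rho_s\to0$, the solutions converge to this one on bounded intervals of $r$. Since $\kappa$ is increasing, $\liminf\kappa_R\ge\kappa_\infty$. Together with Eq. (31) and $w<w_0$, this gives $\bar w\to w_0$. Both $\bar w$ and $\sup w$ thus tend to $w_0$, and
$$\Gamma_c\to1+w_0,\qquad m\to\frac{4w_0}{1+3w_0}.$$
The limit of $m$ takes every value in $(0,1)$.

### The Charged Cylinder

When charge is present, the term $2E\eta f'$ in Eq. (23) has no definite sign. It cannot be absorbed by $\frac12Pf'^2$, since $P$ vanishes at the surface. We remove it by choosing
$$A=\frac{E}{K+E}$$
in Eq. (25). This function is $O(r^2)$ at the axis. The total derivative contributes $AM\eta^2\ge0$ at the wall, and nothing if $Q_R=0$.

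We evaluate Eq. (26) using Eq. (11) and $K'=\frac12(1+4K)S$. All terms free of $D$, $P$ and $X$ cancel, leaving
$$2(K+E)^2C_A=D(K^2-E^2+E)-2KX-PE(1+6K+2E). \tag{33}$$
Introduce the equilibrium functions
$$\lambda=\frac{\kappa}{1+\kappa},\qquad q=\frac{2Qe^\chi}{\kappa}.$$
In weak fields, $q$ is the ratio of enclosed charge to enclosed mass. Since $E/K=q^2\lambda$ and $q\kappa/K=q(1-\lambda)$, we obtain
$$C_A=\frac{4\pi r^2e^{2\chi}\rho_*}{(1+q^2\lambda)^2},\qquad 1-2A=\frac{1-q^2\lambda}{1+q^2\lambda},$$
where
$$\rho_*=\left[1+q^2(1-\lambda)^2-q^4\lambda^2\right]\rho-2q(1-\lambda)\rho_e-q^2\left[1+4\lambda+\lambda^2+2q^2\lambda^2\right]p. \tag{34}$$
The last three terms of Eq. (25) vanish outside the fluid. Inside, they form a non-negative quadratic form in $(\Theta,\eta)$ when $C_A>0$ and $2C_A(\Gamma-1)\ge(1-2A)^2P$. This gives the following.

**Criterion II.** *A charged cylinder is stable, for every position of the wall, if throughout the fluid*
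$$\rho_*>0\qquad\text{and}\qquad \Gamma\ge1+\frac{(1-q^2\lambda)^2\,p}{\rho_*}. \tag{35}$$
*It is unstable if the quadratic polynomial (28) is negative for some $\eta_0$.*

For $q=0$, condition (35) reduces to $\Gamma\ge1+p/\rho$. As a check, extremal dust has $p=0$, $\rho_e=\rho$ and $q=1$. Equation (34) then gives $\rho_*=0$, as expected for matter that is in equilibrium in any arrangement.

### The Post-Newtonian Limit

We now determine $\Gamma_c$ to first pN order. Choose units with $R=1$ and consider equilibria depending on a small parameter $\epsilon$. We assume that, for a fixed constant $C_0$,
$$|\gamma|+|\psi|\le C_0\epsilon,\qquad \rho\le C_0\epsilon,\qquad p\le C_0\epsilon\rho,\qquad |\rho_e|\le C_0\rho,$$
$$p\ge\frac{\epsilon^2}{C_0}\quad\left(r\le\tfrac12\right),\qquad \epsilon\int_r^1\rho\,dr\le C_0\,p(r)\quad\left(r\ge\tfrac12\right). \tag{36}$$
If there is a wall, we take $r_w\le C_0$ and let the bound on $\gamma$ and $\psi$ hold up to it.

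The last two conditions say that electric repulsion does not cancel gravity. They hold, for example, for the homogeneous cylinder with fixed $\rho_e/\rho\in(-1,1)$, where $p=\pi(\rho^2-\rho_e^2)(1-r^2)[1+O(\epsilon)]$.

Below, $C$ denotes constants depending only on $C_0$, and integrals extend over the fluid. From Eqs. (10) and (11),
$$D,\ \kappa=O(\epsilon r^2),\quad P,\ X=O(\epsilon D),\quad E=O(\epsilon^2r^4),\quad \kappa_R\ge\epsilon/C,\quad \kappa_R^2-E_R\ge\epsilon^2/C.$$
We take $\Gamma$ constant with $\Gamma-1=O(\epsilon)$. For an arbitrary perturbation, define
$$f_0=f|_{r=1/2},\quad \eta_0=\kappa_Rf_0-H_R,\quad N=|\eta_0|+\epsilon|f_0|,$$
$$Y^2=\int(J^2+Pf'^2)dx,\qquad \|a\|_D^2=\int Da^2dx .$$

On $r\le\frac12$ we use Hardy's inequality $\int r^2(f-f_0)^2dx\le\int r^2f'^2dx$. On $r\ge\frac12$ we use $(f-f_0)^2\le\int_{-\ln2}^xf'^2dx$ and exchange the order of integration. With the conditions (36), these give
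$$\|f-f_0\|_D\le C\epsilon^{-1/2}Y.$$
Next integrate $H'=J+(\kappa'-E/M)f$ inwards from the surface. This yields
$$H=\kappa f_0-\eta_0+O\left((1+|x|^{1/2})Y+\epsilon N\right).$$
Since $\eta=Lf-H/M$ and $L=\kappa+O(\epsilon^2)$, it follows that
$$\|\eta-\eta_0\|_D+\epsilon\|f-f_0\|_D\le C\epsilon^{1/2}(Y+\epsilon N). \tag{37}$$

We split Eq. (24) into four parts.

1. The exterior integral and the term $2E(\eta-\chi'f)^2$ make a non-negative contribution $V_+$.
2. The integral $\int M(J^2+\frac12\Gamma Pf'^2)dx$ lies between $\frac14Y^2$ and $2Y^2$.
3. The terms linear in $f'$ are $\int MPf'[(\Gamma-1)(2f+\eta)-\eta]dx$. By Eq. (37), they are bounded by $C\epsilon Y(Y+N)$.
4. The rest is a quadratic form in $(\eta,\epsilon f)$ with coefficients $O(D)$. Replacing $(\eta,f)$ by $(\eta_0,f_0)$ changes it by at most $C\epsilon(Y+\epsilon N)(Y+N)$.

The integrals needed in the last part are
$$\int\tfrac12MD\,dx=\kappa_R+O(\epsilon^2),\qquad \int2MP\,dx=\kappa_R^2-E_R+O(\epsilon^3),\qquad \int MX\,dx=E_R+O(\epsilon^3),$$
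$$\int M(XL+E\mathcal R)dx=\int(E\kappa)'dx+O(\epsilon^4)=E_R\kappa_R+O(\epsilon^4).$$
Up to an error $O(\epsilon^2N^2)$, that part is therefore
$$\begin{aligned}
V_0&=\kappa_R\eta_0^2-(\kappa_R^2+E_R)\eta_0f_0+\left[\kappa_RE_R+(\Gamma-1)(\kappa_R^2-E_R)\right]f_0^2\\
&=\kappa_R(\eta_0-bf_0)^2+(\kappa_R^2-E_R)(\Gamma-\Gamma_1)f_0^2,
\end{aligned}$$
where
$$b=\frac{\kappa_R^2+E_R}{2\kappa_R},\qquad \Gamma_1=1+\frac{\kappa_R^2-E_R}{4\kappa_R}.$$
For small $\epsilon$, the errors together are at most $\frac14Y^2+C\epsilon^2N^2$. Thus
$$V_0-C\epsilon^2N^2\le V\le V_0+V_++3Y^2+C\epsilon^2N^2. \tag{38}$$

Since $N^2\le C[(\eta_0-bf_0)^2+\epsilon^2f_0^2]$, the left inequality gives $V\ge0$ when $\Gamma-\Gamma_1$ is a large enough multiple of $\epsilon^2$.

For the converse, use the trial function (27) with $\eta_0=b$. It has $f'=0$ and $J=E/M$ in the fluid, so $Y^2$, $V_+$ and $\epsilon^2N^2$ are all $O(\epsilon^4)$. The right inequality gives $V<0$ when $\Gamma_1-\Gamma$ is a large enough multiple of $\epsilon^2$.

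Finally, $\kappa_R=2\mu+O(\epsilon^2)$ with $\mu=2\pi\int\rho r\,dr$, and $E_R=4Q_R^2+O(\epsilon^3)$. Restoring Gaussian units, we arrive at the following.

**Criterion III.** *Under the conditions (36),*
$$\Gamma_c=1+\frac{G\mu}{2c^2}\left(1-\frac{Q_R^2}{G\mu^2}\right)+O(\epsilon^2). \tag{39}$$

### Perturbations of Finite Amplitude

The positivity in Eq. (29) comes from a convexity property of the full constraint (3). The mechanism resembles the displacement convexity used by McCann (1997) for interacting Newtonian gases.

Consider a neutral equilibrium whose equation of state satisfies $p\ge0$ and $\Gamma\ge1+p/\rho$ over its whole range of densities. At fixed entropy,
$$\frac{d\ln(\rho/n)}{d\ln n}=w,\qquad \frac{dw}{d\ln n}=w(\Gamma-1-w)\ge0.$$
So $\ln(\rho/n)$ is a convex function of $\ln n$.

Let a tilde mark any other state of the form (1) that satisfies Eq. (3) and has a regular axis and a connected fluid region. We require it to have the same baryon number per unit $z$, and the same entropy as a function of enclosed baryon number. At large $r$ we require it to be static with $\tilde\psi'=-\kappa_R$. It may contain arbitrarily large radial velocities and gravitational waves. The quantity
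$$\mathcal H=M_R\left[\tilde\gamma-\gamma+2\kappa_R(\tilde\psi-\psi)\right] \tag{40}$$
is independent of $r$ at large $r$. If $\tilde\psi=\psi$ there, then $\mathcal H/4M_R$ is the excess of Thorne's C-energy $\gamma/4$ over its equilibrium value.

Let $x+f(x)$ be the new position of the shell that was at $x$, and continue $f$ as a constant outside the fluid. Define $h$ and $\eta$ as the finite Lagrangian changes of $\psi$ and $\chi$. We keep the notation $j=h'+\kappa f'$ and $\Theta=2f+f'+\eta$. Baryon conservation and convexity give
$$\tilde nWe^{2f+\eta}(1+f')=n,\qquad \frac{\tilde\rho}{\tilde n}\ge\frac\rho n\left(\frac{\tilde n}{n}\right)^w,$$
where $w$ is the equilibrium value.

Multiply Eq. (3) for the new state by $1+f'$. As $\tilde p\ge0$, its matter terms are at least
$$(1+f')\tilde DW^2=De^\eta W\frac{\tilde\rho/\tilde n}{\rho/n}\ge De^\zeta,$$
with
$$\zeta=\eta-w\left[2f+\eta+\ln(1+f')\right]+(1-w)\ln W.$$
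Its gradient term is
$$\frac{(h'-\kappa)^2}{1+f'}=\kappa^2-2\kappa h'-\kappa^2f'+\frac{j^2}{1+f'}.$$
We subtract $\gamma'=\kappa^2+D$ and use the identity (17). Writing $\Pi$ for the value of $r\dot\psi/M$ in the new state at $x+f$, we obtain
$$\begin{aligned}
(M\eta+h+Bf)'\ge M\Big\{&\frac{j^2}{1+f'}+(1+f')\Pi^2+P\left[f'-\ln(1+f')\right]\\
&+(D-P)\ln W+D(e^\zeta-1-\zeta)\Big\}.
\end{aligned} \tag{41}$$
Every term on the right is non-negative. The function $M\eta+h+Bf$ vanishes on the axis. At large $r$ we have $h=\tilde\psi-\psi-\kappa_Rf$ and $\eta+h=\tilde\gamma-\gamma+\kappa_R^2f$, so it equals $\mathcal H$ there. Hence $\mathcal H\ge0$.

Suppose that $\mathcal H=0$. Then $f$ and $h$ are constant, $W=1$, $\Pi=0$, $\zeta=0$ and $M\eta+h+Bf\equiv0$. Differentiating the last relation gives $\eta'=D\zeta=0$. Now $\zeta=0$ reads $\eta=w(\eta+2f)$. Since $w$ is not constant, $\eta=f=h=0$.

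By finite propagation speed, the region at large $r$ stays static during the evolution, so $\mathcal H$ is conserved. We conclude as follows.

**Criterion IV.** *If the equation of state satisfies $p\ge0$ and $\Gamma\ge1+p/\rho$, a neutral equilibrium is the unique global minimizer of $\mathcal H$ among the states described above. As long as their evolution remains smooth in the coordinates (1), the integral of the right side of (41) is bounded by the initial value of $\mathcal H$.*

This also excludes turning points. Take two equilibria with the same $m$ and the same barotropic equation of state of this kind. Rescale $z$ in one of them so that their baryon numbers per unit $z$ agree. Exchanging their roles reverses the sign of $\mathcal H$, so $\mathcal H=0$ and they coincide. Thus $m$ determines the equilibrium uniquely.

## 5 Outlook

We have derived the radial pulsation equations of a charged fluid cylinder coupled to gravitational waves and obtained explicit criteria from their conserved energy.

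For a neutral cylinder, $\Gamma_c-1$ lies between the mean value $\bar w=m/(4-3m)$ and the supremum of $p/\rho$. These two bounds can be approached simultaneously for every $m$. Equation (32) also confines $\Gamma_c$ in terms of the exterior field alone. For instance, every cylinder with $m=0.1$ has $1.027<\Gamma_c<1.065$. If $p/\rho$ never decreases under compression, the cylinder is stable at any compactness and is the global minimum of the energy (40).

For a charged cylinder, conditions (35) and (28) apply at any field strength. Equation (39) replaces the weak-field criterion of Sharif & Mumtaz (2017a). The Newtonian threshold is $1$ with or without charge. Relativity raises it by an amount fixed by the mass and charge per unit length, and charge reduces this correction. No critical radius appears at this order, in contrast with the spherical case.

The analysis covers adiabatic radial perturbations only, so it excludes heat conduction and fragmentation along the axis. For non-zero net charge it requires a wall, and the instability test (28) and the threshold (39) refer to the condition $H'=0$ there. We do not claim that $U(m)$ or condition (35) is optimal. Criterion IV controls finite perturbations while the flow stays smooth, but it does not rule out shock formation.
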